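\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}

\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\fC{{\mathfrak C}}
\def\fS{{\mathfrak S}}
\def\sG{{\mathsf G}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\rO{\mathrm{O}}
\def\Sp{\mathrm{Sp}}
\def\Gr{\mathrm{Gr}}
\def\Pic{\mathrm{Pic}}
\def\Gal{\mathrm{Gal}}
\def\ac{\mathrm{ac}}

\title[Torus quotients of flag varieties]{Stable linearization of Weyl group actions on torus quotients of flag varieties}
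\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Weyl group action on the quotient of a flag variety by a maximal torus is stably linearizable, for all flag varieties of the groups $\GL_n$, $\Sp_{2n}$, $\SO_{2n+1}$, $\rO_{2n}$, and of the exceptional groups. For orthogonal groups there is an exact quadratic threshold, which the Picard lattice does not detect. We establish it by specialization to characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is algebraically closed, of characteristic zero. An action of a finite group $G$ on a variety $Y$ over $k$ is {\em stably linearizable} if, for some linear representation $V$, the product $Y\times V$ is $G$-birational to a linear representation. When the action on $Y$ is generically free, the No-Name Lemma allows us to take $V$ trivial.

Hassett and Tschinkel \cite{HT} used equivariant torsors to show that several nonlinearizable actions on del Pezzo surfaces are stably linearizable; the last open case among these surfaces was recently settled in \cite{TZ}. Their example of degree five is the quotient of $\Gr(2,5)$ by a maximal torus, and they go on to consider the Segre cubic, the quotient of $\Gr(2,6)$. We solve the stable linearization problem for the family of Weyl group actions to which these two belong.

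Let $\sG$ be one of the groups listed below, $T$ a maximal torus, and $W=N_{\sG}(T)/T$. Let $X$ be a connected flag variety of $\sG$, of positive dimension, and $X/T$ a $W$-variety with function field $k(X)^T$. For classical groups, $X$ parametrizes flags of subspaces, isotropic if there is a form, of dimensions
$$
d_1<\cdots<d_s=r.
$$
For $\GL_n$ and $\rO_{2n}$ we have $r<n$.

\begin{theo}\label{thm:main}
The $W$-action on $X/T$ is stably linearizable
\begin{itemize}
\item for $\GL_n$, if and only if $\gcd(n,d_1,\ldots,d_s)=1$ or $X=\Gr(2,4)$;
\item for $\Sp_{2n}$, $n\ge 3$, if and only if some $d_i$ is odd;
\item for $\SO_{2n+1}$, $n\ge 2$, if and only if $n>r(r-1)/2$;
\item for $\rO_{2n}$, $n\ge 4$, if and only if some $d_i$ is odd and $n>r(r+1)/2$;
\item always for $\mathsf G_2$, and never for $\mathsf F_4,\mathsf E_6,\mathsf E_7,\mathsf E_8$.
\end{itemize}
\end{theo}

The following cases were known, mostly in the language of twisted forms:
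\begin{itemize}
\item $\Gr(2,n)$, where $X/T$ is the moduli space of $n$ points on $\bP^1$ \cite{FR}, \cite{HT}, \cite{HTZ}; for $n=6$, all subgroups of $\fS_6$ are treated in \cite{CTZ};
\item $\Gr(d,n)$ with $d$ prime to $n$ \cite{F};
\item varieties of Borel subgroups, where the problem amounts to the stable rationality of the generic adjoint orbit \cite{CKPR}, \cite{AFR}.
\end{itemize}

The negative statements have two sources. The first is a lattice obstruction, adapted from \cite{CKPR} and evaluated using the classification of stably Cayley groups \cite{LPR}. It disposes of everything except the orthogonal groups. For these, stable linearizability fails in a range where the fixed point, Amitsur, and Picard obstructions recalled in \cite{HT} all vanish (Remark~\ref{rema:pic}). Our main contribution is to determine this range exactly. We construct a twisted form with a rational point whose reduction modulo two admits no nontrivial deformations, and show that it cannot be joined by a rational curve to a second, explicit point. Reduction modulo two as an obstruction to rationality goes back to Koll\'ar \cite{K}. We follow a rational curve through its Gauss valuations as Scavia, Tschinkel, and Zhang do in \cite[Section 3]{STZ}, where the residue characteristic is different from two.

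For the connected group $\SO_{2n}$, whose Weyl group has index two in that of $\rO_{2n}$, our answer is incomplete: we obtain the same criterion except possibly when $2\le n-r\le 36$ (Proposition~\ref{prop:even}).

\

The paper is organized as follows. Section~\ref{sect:twist} sets up twists and quotients, and Section~\ref{sect:lattice} gives the lattice obstruction. Section~\ref{sect:AC} treats linear and symplectic groups and $\mathsf G_2$. In Section~\ref{sect:orth} we reduce the orthogonal case to a statement about Witt indices, which is proved in Sections~\ref{sect:two} and \ref{sect:special}.

\section{Twists and quotients}
\label{sect:twist}

\subsection{Twisted forms}

For a field $K\supseteq k$ and a continuous homomorphism $\tau:\Gal(K)\to G$, let ${}^\tau Y$ be the corresponding form of $Y$ over $K$. The action on $Y$ is stably linearizable if and only if every ${}^\tau Y$ is stably rational over $K$ \cite[Theorem 1.1]{DR}. This property passes to subgroups of $G$.

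We write $Y\approx Y'$ if ${}^\tau Y$ and ${}^\tau Y'$ are stably birational for all $K$ and $\tau$. An equivariant vector bundle twists to a vector bundle. Thus its total space, its projectivization, and its flag bundles are all equivalent to the base in this sense.

\subsection{Projective bundles over flag varieties}

The kernel of the $T$-action on $X$ is the center of $\sG$. The quotient $\bar T$ of $T$ by the center acts generically freely, so a dense open subset of $X$ is a $\bar T$-torsor over a model of $X/T$.

\begin{lemm}\label{lemm:bundle}
Let $\cE$ be a $\sG$-equivariant vector bundle on $X$ on which the center acts by a character. If the center acts by the same character on some equivariant line bundle on $X$, then $\bP(\cE)/T\approx X/T$.
\end{lemm}

\begin{proof}
After tensoring with the inverse line bundle, the center acts trivially. Then $\cE$ descends along the torsor to a $W$-equivariant vector bundle.
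\end{proof}

For classical groups we write $\cU_d$ for the tautological bundle of rank $d$. Scalars act on $\det\cU_d$ with weight $d$.

\section{The lattice obstruction}
\label{sect:lattice}

In this section $\sG$ is connected, simple, and adjoint. Let $Q\subseteq\Lambda$ be its root and weight lattices. The group $\Pic(X)$ is spanned by the fundamental weights defining $X$; put
$$
\Lambda_X=Q+\Pic(X)\subseteq \Lambda.
$$
A $W$-lattice $M$ is {\em quasi-permutation} if there is an exact sequence $0\to M\to P\to P'\to0$ with $P$ and $P'$ permutation lattices.

\begin{prop}\label{prop:lattice}
If the $W$-action on $X/T$ is stably linearizable then the dual lattice $\Lambda_X^\vee$ is quasi-permutation.
\end{prop}

\begin{proof}
By assumption, for some representations $V$ and $V'$, an invariant open subset $X^\circ\subseteq X\times V$ is a $T$-torsor over an invariant open subset $Y^\circ\subseteq V'$, compatibly with the action of $N_{\sG}(T)$. Let $P$ be the permutation lattice on the prime divisors in the complement of $X^\circ$, and $\Pic^T$ the group of $T$-linearized line bundles. Since $\Pic^T(X^\circ)=\Pic(Y^\circ)=0$, the sequence
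$$
0\to k[Y^\circ]^\times/k^\times\to P\to \Pic^T(X)\to 0
$$
is exact. Its first term is the permutation lattice on the prime divisors in $V'\setminus Y^\circ$. Hence $\Pic^T(X)^\vee$ is quasi-permutation.

Each line bundle on $X$ has a unique linearization for the simply connected cover of $\sG$. The line bundles linearized for the maximal torus of this cover therefore form the $W$-lattice $\Pic(X)\oplus\Lambda$, with trivial action on the first summand. Those on which the center acts trivially form $\Pic^T(X)$. The second projection maps $\Pic^T(X)$ onto $\Lambda_X$, and $W$ acts trivially on the kernel. So $\Lambda_X^\vee$ embeds into $\Pic^T(X)^\vee$, and the cokernel is a lattice with trivial action. Extensions of permutation lattices split, and the assertion follows.
\end{proof}

By \cite[Theorems 1.27 and 1.28]{LPR}, the character lattice of a connected simple group is quasi-permutation if and only if the group is isomorphic to one of
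$$
\SL_3,\quad \PGL_n,\quad \SO_n,\quad \Sp_{2n},\quad \mathsf G_2.
$$

\begin{coro}\label{coro:lattice}
The $W$-action on $X/T$ is not stably linearizable in types $\mathsf F_4,\mathsf E_6,\mathsf E_7,\mathsf E_8$, nor in the cases in the first two columns below.
$$
\begin{array}{l|l|l}
\text{type} & \text{condition on } X & \text{dual group}\\ \hline
\mathsf A_{n-1} & d=\gcd(n,d_1,\ldots,d_s)>1,\ X\neq\Gr(2,4) & \SL_n/\mu_{n/d}\\
\mathsf B_n,\ n\ge3 & r=n & \mathrm{PSp}_{2n}\\
\mathsf C_n,\ n\ge3 & \text{all } d_i \text{ even} & \mathrm{Spin}_{2n+1}\\
\mathsf D_n,\ n\ge4 & \text{all } d_i \text{ even},\ r\le n-2 & \mathrm{Spin}_{2n}\\
\mathsf D_n,\ n\ge4 & r=n-1 & \mathrm{PSO}_{2n}
\end{array}
$$
\end{coro}

\begin{proof}
The lattice $\Lambda_X^\vee$ is the character lattice of a simple group with the dual root system. In the first row $\Lambda_X$ has index $d<n$ in $\Lambda$; in the other rows it equals $\Lambda,Q,Q,\Lambda$, respectively. This gives the last column. None of these groups is on the list above, and neither is any group of type $\mathsf F$ or $\mathsf E$.
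\end{proof}

\section{Linear groups, symplectic groups, and $\mathsf G_2$}
\label{sect:AC}

\begin{prop}\label{prop:AC}
The $W$-action on $X/T$ is stably linearizable for $\GL_n$ if $\gcd(n,d_1,\ldots,d_s)=1$ or $X=\Gr(2,4)$, and for $\Sp_{2n}$ if some $d_i$ is odd.
\end{prop}

\begin{proof}
If the greatest common divisor is one, a product of powers of the bundles $\det\cU_{d_i}$ and of the determinant character has weight one. The variety of complete flags is a tower of projective bundles both over $X$ and over $\bP^{n-1}$. By Lemma~\ref{lemm:bundle}, $X/T\approx\bP^{n-1}/T$, which is a point.

For $\Gr(2,4)$, the products $p_{12}p_{34},p_{13}p_{24},p_{14}p_{23}$ of Pl\"ucker coordinates span a two-dimensional representation of $W$. They identify $X/T$ with the projective line of its dual.

For $\Sp_{2n}$ and $d_i$ odd, $-1$ acts nontrivially on $\det\cU_{d_i}$. The variety of isotropic flags of type $(1,2,\ldots,r)$ is a tower of projective bundles over $X$. It is also such a tower over $\bP^{2n-1}$, with steps $\bP(\cU_d^\perp/\cU_d)$. Hence $X/T\approx\bP^{2n-1}/T$. In symplectic coordinates $u_j,v_j$, this quotient is $\bP^{n-1}$ with coordinates $u_jv_j$, on which $W$ acts linearly.
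\end{proof}

The next argument is essentially that of \cite{AFR}.

\begin{prop}\label{prop:G2}
For $\mathsf G_2$, the $W$-action on $X/T$ is always stably linearizable.
\end{prop}

\begin{proof}
The center is trivial, and the variety of Borel subgroups is the projectivization of an equivariant vector bundle on each of the other two flag varieties. So we may assume that $X$ is the quadric
$$
u_1v_1+u_2v_2+u_3v_3=w^2,
$$
where the weights of $u_1,u_2,u_3$ add up to zero. The field $k(X)^T$ is generated by
$$
x_i=u_iv_i/w^2,\quad y=u_1u_2u_3/w^3,\quad y'=v_1v_2v_3/w^3,
$$
with $x_1+x_2+x_3=1$ and $yy'=x_1x_2x_3$. The group $W$ permutes the functions $z_i=x_1x_2x_3/x_i$ and preserves the span of $y$ and $y'$. These five functions map $X/T$ birationally onto the smooth quadric
$$
yy'=z_1z_2+z_1z_3+z_2z_3
$$
in $\bP^4$. The three coordinate points in the plane $y=y'=0$ give a zero-cycle of degree three on every twist. By Springer's theorem each twist has a rational point, and so is rational.
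\end{proof}

\section{Orthogonal groups}
\label{sect:orth}

\subsection{A family of quadratic forms}

For both $\SO_{2n+1}$ and $\rO_{2n}$ we have $W=\fC_2^n\rtimes\fS_n$. Consider the forms
$$
q_\lambda=\sum_{j=1}^n\lambda_ju_jv_j,\quad \lambda\in\bG_m^n.
$$
Here $\fS_n$ permutes the indices and the $j$-th factor $\fC_2$ exchanges $u_j$ and $v_j$. For $0\le r<n$ we obtain a smooth irreducible $W$-variety
$$
Z_{n,r}=\{(\lambda,U)\in\bG_m^n\times\Gr(r,2n) : q_\lambda|_U=0\}.
$$

\begin{prop}\label{prop:reduce}
For $\rO_{2n}$ with some $d_i$ odd, we have $X/T\approx Z_{n,r}$. For $\SO_{2n+1}$, we have $X/T\approx Z_{n,r-1}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:bundle}, we may assume in both cases that $X$ parametrizes flags $U_1\subset\cdots\subset U_r$ of type $(1,\ldots,r)$.

For $\rO_{2n}$, let $\tilde X$ parametrize a form $q_\lambda$, up to scalars, together with an isotropic flag. The diagonal torus $D\subset\PGL_{2n}$ is transitive on these forms, with stabilizer $\bar T$. Thus $\tilde X/D=X/T$. It is also simply transitive on an open set of lines $U_1$, so $\tilde X$ is $W$-birational to $\bP^{2n-1}\times X/T$. Retaining only $U_r$ and restoring the scalar gives $\tilde X\approx Z_{n,r}$.

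For $\SO_{2n+1}$ we use the forms $q_\lambda+cw^2$. On flags, the sign change of $w$ agrees with an element of $T$, so we may let $W$ fix $w$. The same argument shows that $X/T$ is equivalent to the variety of triples $(\lambda,c,U)$, with $U$ isotropic of dimension $r$. A general $U$ is spanned by $U'=U\cap\{w=0\}$ and a vector $(z,1)$, where
$$
(\lambda,U')\in Z_{n,r-1},\quad z\in U'^\perp/U',\quad c=-q_\lambda(z).
$$
So the variety of triples is birational to a vector bundle over $Z_{n,r-1}$.
\end{proof}

\begin{prop}\label{prop:positive}
If $n>r(r+1)/2$ then the $W$-action on $Z_{n,r}$ is stably linearizable.
\end{prop}

\begin{proof}
For general $U\in\Gr(r,2n)$, the condition $q_\lambda|_U=0$ defines a nonzero linear space of $\lambda$. This space lies in no coordinate hyperplane, since by symmetry it would then lie in all of them. Hence $Z_{n,r}$ is birational to a vector bundle over an open subset of $\Gr(r,2n)$. The twists of this Grassmannian are again Grassmannians, as $W$ acts linearly on $k^{2n}$.
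\end{proof}

\subsection{Witt indices along rational curves}

For a field $K$, of any characteristic, and $\pi,\lambda\in(K^\times)^n$, consider the bilinear form
$$
B_\lambda=\sum_{j=1}^n\lambda_j(x_jx_j'-\pi_jy_jy_j')
$$
on $K^{2n}$. Its {\em index} is the largest dimension of a subspace on which it vanishes identically. If $K\supseteq k$ then the square roots of the $\pi_j$ define a homomorphism $\Gal(K)\to\fC_2^n$. The corresponding twist ${}^\pi Z_{n,r}$ parametrizes pairs $(\lambda,U)$ with $B_\lambda|_U=0$.

\begin{lemm}\label{lemm:large}
For every $K\supseteq k$ and $\pi$ there is a $\lambda^\infty\in(K^\times)^n$ such that $B_{\lambda^\infty}$ has index at least $n-1$.
\end{lemm}

\begin{proof}
Choose $c_j\in K^\times$ so that the $\theta_j=c_j^2\pi_j$ are distinct, and put $\lambda^\infty_j=\prod_{i\ne j}(\theta_j-\theta_i)^{-1}$. Write $(x_j,y_j)$ formally as $x_j+y_j\sqrt{\pi_j}$. The vectors $((c_j\sqrt{\pi_j})^e)_j$, for $0\le e\le n-2$, are independent. Their pairings are zero or $\pm\sum_j\lambda_j^\infty\theta_j^f$ with $f\le n-2$, and these sums vanish by Lagrange interpolation.
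\end{proof}

The following statement is proved in Section~\ref{sect:special}.

\begin{prop}\label{prop:curve}
Let $r+2\le n\le r(r+1)/2$. There are a field $K\supseteq k$ and $\pi,\lambda^0,\lambda^\infty\in(K^\times)^n$ such that
\begin{itemize}
\item $B_{\lambda^0}$ and $B_{\lambda^\infty}$ have index at least $r$;
\item for every $\lambda(t)\in(K(t)^\times)^n$ with $\lambda(0)=\lambda^0$ and $\lambda(\infty)=\lambda^\infty$, the index of $B_{\lambda(t)}$ over $K(t)$ is less than $r$.
\end{itemize}
\end{prop}

\begin{coro}\label{coro:negative}
If $r+2\le n\le r(r+1)/2$ then the action of $\fC_2^n$ on $Z_{n,r}$ is not stably linearizable.
\end{coro}

\begin{proof}
Otherwise the smooth variety ${}^\pi Z_{n,r}$ is stably rational over $K$. It then satisfies weak approximation over $K(t)$ at $t=0$ and $t=\infty$. Approximating $K$-points above $\lambda^0$ and $\lambda^\infty$ contradicts Proposition~\ref{prop:curve}.
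\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups that are not orthogonal are covered by Corollary~\ref{coro:lattice} and Propositions~\ref{prop:AC} and \ref{prop:G2}. For orthogonal groups, the conditions are sufficient by Propositions~\ref{prop:reduce} and \ref{prop:positive}. Corollary~\ref{coro:lattice} excludes $\SO_{2n+1}$ with $r=n\ge3$. Applied to $W(\mathsf D_n)\subset W$, it also excludes $\rO_{2n}$ with $r=n-1$ or with all $d_i$ even. The remaining cases follow from Proposition~\ref{prop:reduce} and Corollary~\ref{coro:negative}.
\end{proof}

\begin{rema}\label{rema:pic}
The usual invariants do not account for Corollary~\ref{coro:negative}. By Lemma~\ref{lemm:large}, applied to the generic twist, there is a $\fC_2^n$-equivariant rational map from a representation to $Z_{n,r}$. So smooth projective models have fixed points and trivial Amitsur groups. For the Picard lattice, enlarge $Z_{n,r}$ by allowing one $\lambda_j$ to vanish, provided that $U$ meets the radical of $q_\lambda$ trivially. For $1\le r\le n-2$, the resulting variety is smooth, its units are constant, and its Picard group is $\bZ$. The Picard group of a smooth equivariant compactification is thus an extension of $\bZ$ by a permutation lattice, hence a permutation lattice.
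\end{rema}

\section{Rigid forms in characteristic two}
\label{sect:two}

Let $k_0$ be algebraically closed of characteristic two, $\kappa$ a finitely generated extension of $k_0$, and $F=\kappa^2$.

\subsection{Rigid solutions}

An $r$-dimensional subspace $U\subset\kappa^{2n}$, with a basis, is the image of a map
$$
c\mapsto(\bx_j\cdot c,\ \by_j\cdot c)_j,\quad c\in\kappa^r,
$$
where the column vectors $\bx_j,\by_j$ span $\kappa^r$. The form $B_\lambda$ vanishes on $U$ if and only if
\begin{equation}\label{eqn:iso}
\sum_j\lambda_jM_j=0,\qquad M_j=\bx_j\bx_j^{\mathsf T}-\pi_j\by_j\by_j^{\mathsf T}.
\end{equation}
Assume that no $\pi_j$ is a square. The smooth $\kappa$-group
$$
\cG=\GL_r\times\prod_j\mathrm R_{\kappa(\sqrt{\pi_j})/\kappa}\bG_m
$$
acts linearly on tuples $p=(\bx_j,\by_j)_j$. An element $f+g\sqrt{\pi_j}$ acts by multiplication on $\bx_j+\by_j\sqrt{\pi_j}$, and multiplies $M_j$ by $f^2+\pi_jg^2$. The image $\cT$ of the differential of the orbit map at $p$ consists of the tuples
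$$
(R\bx_j+f_j\bx_j+\pi_jg_j\by_j,\ R\by_j+g_j\bx_j+f_j\by_j)_j,
$$
where $R$ is an $r\times r$ matrix and $f_j,g_j\in\kappa$.

For $\nu\in\kappa^r$ put $\varphi(\bx)=\sum_i\nu_ix_i^2$; this function is additive. We call a solution of \eqref{eqn:iso}, with no $\pi_j$ a square, {\em rigid} if
\begin{enumerate}
\item[(R1)] up to scalars, $\lambda$ is the only linear relation among the $M_j$;
\item[(R2)] every $z\in\kappa^{2n}$ with $B_\lambda(z,z)=0$ lies in $U$;
\item[(R3)] there is a $\nu$ such that $\varphi(\bx_j)=\pi_j\varphi(\by_j)$ for all $j$, and every zero over $\kappa$ of
$$
\Psi((\xi_j,\eta_j)_j)=\sum_j\lambda_j\bigl(\varphi(\xi_j)+\pi_j\varphi(\eta_j)\bigr)
$$
lies in $\cT$.
\end{enumerate}

Two vectors in $(\kappa^\times)^n$ are {\em equivalent} if they differ by a common scalar and by an element of $\prod_jF(\pi_j)^\times$. Equivalent vectors give similar forms.

\begin{prop}\label{prop:ends}
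Let $(\pi,\lambda,p)$ be rigid. Let $\mu_1,\ldots,\mu_n\in\kappa[s]$ be nonzero polynomials such that $B_{\mu}$ has index at least $r$ over $\kappa(s)$. If the vector of their lowest nonzero coefficients is equivalent to $\lambda$, then so is the vector of their leading coefficients.
\end{prop}

\begin{proof}
Replace $s$ by $s^2$, divide each $\mu_j$ by an even power of $s$, and apply the equivalence. We may thus assume that $\mu(0)=\lambda$. By (R2), an isotropic subspace of dimension $r$ for $B_\mu$ specializes to $U$ at $s=0$. So there is a solution $(\mu(s),p(s))$ of \eqref{eqn:iso} over $\kappa[[s]]$ with $p(0)=p$.

Choose a linear complement $\cT'$ to $\cT$. The action map from $\cG\times(p+\cT')$ to the space of tuples is smooth at $(1,p)$. By Hensel's lemma, after applying an element of $\cG(\kappa[[s]])$ congruent to $1$, all coefficients of $p(s)-p$ lie in $\cT'$. This replaces $\mu_j$ by
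$$
\mu_j'=\mu_j\cdot(f_j^2+\pi_jg_j^2),\qquad f_j,g_j\in\kappa[[s]],
$$
with $\mu'(0)=\lambda$. Apply the functional $M\mapsto\sum_i\nu_iM_{ii}$ to \eqref{eqn:iso}. Since $\varphi$ is additive and $\varphi(\bx_j)=\pi_j\varphi(\by_j)$, we get
$$
\sum_j\mu_j'(s)\bigl(\varphi(\bx_j(s)-\bx_j)+\pi_j\varphi(\by_j(s)-\by_j)\bigr)=0.
$$
The lowest nonzero coefficient of $p(s)-p$ would therefore be a zero of $\Psi$ in $\cT'$, contrary to (R3). Hence $p(s)=p$, and $\mu'(s)$ is proportional to $\lambda$ by (R1).

We have shown that the equations
\begin{equation}\label{eqn:norms}
\frac{\mu_j}{\lambda_j}(f_j^2+\pi_jg_j^2)=\frac{\mu_1}{\lambda_1}(f_1^2+\pi_1g_1^2),\qquad j=2,\ldots,n,
\end{equation}
have a nonzero solution over $\kappa((s))$. A basis of $\kappa(s)$ over $\kappa(s)^2$ is also a basis of $\kappa((s))$ over $\kappa((s))^2$. Expanding the coefficients in such a basis and taking square roots turns \eqref{eqn:norms} into a homogeneous linear system in the $f_j,g_j$ over $\kappa(s)$. It therefore has a nonzero solution in $\kappa[s]$. As no $\pi_j$ is a square, each $f_j^2+\pi_jg_j^2$ is then nonzero, with leading coefficient in $F(\pi_j)^\times$. Comparing leading coefficients in \eqref{eqn:norms} gives the result.
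\end{proof}

\subsection{A parameter space}
\label{sect:param}

For the rest of this section we assume that
\begin{equation}\label{eqn:range}
r\ge3,\qquad \binom r2+2\le n\le\binom{r+1}2.
\end{equation}
Take $\nu\in\bA^r$, $m\in\bA^n$, and $\bx_j,\by_j\in\bA^r$ as variables, and put
$$
a_j=\varphi(\bx_j),\quad b_j=\varphi(\by_j),\quad
A_j=b_j\bx_j\bx_j^{\mathsf T}+a_j\by_j\by_j^{\mathsf T}.
$$
Each $A_j$ lies in the hyperplane $H$ of symmetric matrices $M$ with $\sum_i\nu_iM_{ii}=0$. Let $\cC$ be the $k_0$-scheme defined by
\begin{equation}\label{eqn:C}
\sum_jm_jA_j=0
\end{equation}
and the following open conditions:
\begin{itemize}
\item all $\nu_i,m_j,a_j,b_j$ are nonzero;
\item the $\bx_j\wedge\by_j$ are nonzero and span the exterior square;
\item the span of the $A_j$ has dimension $n-1$.
\end{itemize}

\begin{lemm}\label{lemm:nonempty}
Fix $\nu\in(k_0^\times)^r$. General pairs $(\bx_j,\by_j)$, for $j<n$, can be completed to a point of $\cC$.
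\end{lemm}

\begin{proof}
Let $C\subseteq\bP(H)$ be the closure of the set of points
\begin{equation}\label{eqn:points}
\bigl[\,\bx\bx^{\mathsf T}/\varphi(\bx)+\by\by^{\mathsf T}/\varphi(\by)\,\bigr],\qquad \bx\wedge\by\ne0,\quad\varphi(\bx)\varphi(\by)\neq0.
\end{equation}
It is irreducible. It spans $\bP(H)$, because the matrices $\bx\bx^{\mathsf T}$ span all symmetric matrices. The matrix \eqref{eqn:points} determines the plane spanned by $\bx$ and $\by$, so $\dim C\ge 2r-4$.

A linear subspace $\Pi\subseteq\bP(H)$ of dimension $n-2$ has codimension $\binom{r+1}2-n\le r-2<\dim C$. By Bertini's theorem, for general $\Pi$ the section $C\cap\Pi$ is integral and spans $\Pi$, and the points \eqref{eqn:points} are dense in it. In particular, $n-1$ general points $[A_j]$ of $C$ span a general $\Pi$. Take for $[A_n]$ a point \eqref{eqn:points} of $C\cap\Pi$ that is not in the span of any $n-2$ of them. Then there is a unique relation \eqref{eqn:C}, and all $m_j\ne0$. Finally, $n-1\ge\binom r2$ general decomposable bivectors span the exterior square.
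\end{proof}

For a vector $\gamma=(\gamma_1,\ldots,\gamma_r)$ put
\begin{equation}\label{eqn:e}
e_j(\gamma)=\sum_i\gamma_i(b_jx_{ji}^2+a_jy_{ji}^2)
=\sum_{i<l}\omega_{j,il}\,(\gamma_i\nu_l+\gamma_l\nu_i),
\end{equation}
where $\omega_{j,il}=(x_{ji}y_{jl}+x_{jl}y_{ji})^2$. On $\cC$, the matrix $(\omega_{j,il})$ has rank $\binom r2$. Hence the kernel of $\gamma\mapsto(e_j(\gamma))_j$ is spanned by $\nu$. The diagonal entries of \eqref{eqn:C} say that $\sum_jm_je_j(\gamma)=0$ for all $\gamma$.

Let $\kappa$ be the function field of an irreducible component of $\cC$, and put
$$
L=F(\nu_1,\ldots,\nu_r)\subseteq\kappa.
$$

\begin{lemm}\label{lemm:generic}
The monomials $\nu_I=\prod_{i\in I}\nu_i$, for $I\subseteq\{1,\ldots,r\}$, form a basis of $L$ over $F$. Every $L$-linear relation among the $m_j$ has coefficients $(e_j(\gamma))_j$ for some $\gamma\in L^r$.
\end{lemm}

\begin{proof}
Since $A_j\in H$, the last diagonal equation in \eqref{eqn:C} follows from the others. The differentials of the first $r-1$ diagonal equations involve only $d\nu$ and $dm$, and their $dm$-parts are independent by the discussion after \eqref{eqn:e}. Varying $\bx_j$ or $\by_j$ by $\xi$ changes the off-diagonal entries, to first order, by a nonzero multiple of $\xi\wedge\bx_j$ or $\xi\wedge\by_j$. These span the exterior square. Thus the differentials of the off-diagonal equations have independent $(d\bx,d\by)$-parts.

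It follows that $\cC$ is smooth, and that the only relations among $d\nu$ and $dm$ in $\Omega_{\kappa/k_0}$ come from the diagonal equations. So $d\nu_1,\ldots,d\nu_r$ and some $n-r+1$ of the $dm_j$ are independent. Equivalently, the squarefree monomials in these $n+1$ functions are independent over $F$. This gives the first assertion. It also shows that the space of $L$-linear relations among the $m_j$ has dimension at most $r-1$, which is the dimension of the space of relations $(e_j(\gamma))_j$.
\end{proof}

\subsection{Rigidity of the generic solution}

Let $S_\delta\subseteq L$ be the $F$-span of all products of $\delta$ of the $\nu_i$, repetitions allowed. A basis is given by the $\nu_I$ with $|I|\le\delta$ and $|I|\equiv\delta \pmod 2$. We have $S_0=F$, and $\varphi:\kappa^r\to S_1$ is bijective. In particular, $a_j$ and $b_j$ are independent over $F$.

\begin{lemm}\label{lemm:linear}
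Let $\delta\in\{0,1\}$ and $\gamma\in L^r$. If $e_j(\gamma)\in a_jS_\delta+b_jS_\delta$ for all $j$, then $\gamma\in S_\delta^{\oplus r}+L\nu$.
\end{lemm}

\begin{proof}
Elements of $S_\delta^{\oplus r}+L\nu$ satisfy the hypothesis, so we may subtract them from $\gamma$. The matrix $(\omega_{j,il})$ has entries in $F$ and rank $\binom r2$, whence
$$
\gamma_i\nu_l+\gamma_l\nu_i\in S_{\delta+1}\quad\text{for all } i\ne l.
$$
Write $\gamma_i=\nu_i\sum_Ic_{i,I}\nu_I$ with $c_{i,I}\in F$. Then $c_{i,I}=c_{l,I}$ unless the symmetric difference of $I$ and $\{i,l\}$ has $\delta\pm1$ elements. When $c_{i,I}$ is independent of $i$, the terms indexed by $I$ form an element of $L\nu$. This holds unless $|I|$ is $\delta-1$, $\delta+1$, or $\delta+3$.
\begin{itemize}
\item If $|I|=\delta-1$, then $\delta=1$, $I=\emptyset$, and the terms lie in $S_1^{\oplus r}$.
\item If $|I|=\delta+1$, then $c_{i,I}$ is the same for all $i\notin I$. Subtracting an element of $L\nu$, we make it zero. The remaining terms lie in $S_\delta^{\oplus r}$.
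\item If $|I|=\delta+3<r$, choose $l\notin I$. Then $c_{i,I}=c_{l,I}$ for all $i$.
\end{itemize}
We are left with $r=\delta+3$, $I=\{1,\ldots,r\}$, and $\gamma_i=c_i\nu_i\nu_I$. Here
$$
e_j(\gamma)=\sum_{i<l}\omega_{j,il}(c_i+c_l)\nu_i^2\nu_l^2\,\nu_{I\setminus\{i,l\}},
\qquad
a_jb_j\equiv\sum_{i<l}\omega_{j,il}\,\nu_i\nu_l \pmod F.
$$
As $a_j^2,b_j^2\in F$, the hypothesis gives $a_jb_je_j(\gamma)\in S_{\delta+1}$. The coefficient of $\nu_I$ in this product must vanish:
$$
\sum_{i<l}\omega_{j,il}^2(c_i+c_l)\nu_i^2\nu_l^2=0\quad\text{for all } j.
$$
The matrix $(\omega_{j,il}^2)$ also has rank $\binom r2$. So all $c_i$ are equal, and $\gamma\in L\nu$.
\end{proof}

\begin{prop}\label{prop:rigid}
The solution of \eqref{eqn:iso} over $\kappa$ given by the vectors $\bx_j,\by_j$ and by $\pi_j=a_j/b_j$, $\lambda_j=m_jb_j$ is rigid.
\end{prop}

\begin{proof}
We have $\pi_j\notin F$ and $\lambda_jM_j=m_jA_j$, which gives \eqref{eqn:iso} and (R1).

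For (R2), suppose that $z=(\alpha_j,\beta_j)_j$ satisfies
$$
B_\lambda(z,z)=\sum_jm_j(b_j\alpha_j^2+a_j\beta_j^2)=0.
$$
By Lemma~\ref{lemm:generic}, $b_j\alpha_j^2+a_j\beta_j^2=e_j(\gamma)$ for some $\gamma\in L^r$. By Lemma~\ref{lemm:linear} with $\delta=0$, we may take $\gamma=(c_1^2,\ldots,c_r^2)$ with $c\in\kappa^r$. Then $e_j(\gamma)=b_j(\bx_j\cdot c)^2+a_j(\by_j\cdot c)^2$. Since $a_j$ and $b_j$ are independent over $F$, we find $\alpha_j=\bx_j\cdot c$ and $\beta_j=\by_j\cdot c$. Thus $z\in U$.

For (R3), suppose that
$$
\Psi((\xi_j,\eta_j)_j)=\sum_jm_j\bigl(b_j\varphi(\xi_j)+a_j\varphi(\eta_j)\bigr)=0.
$$
The same two lemmas, now with $\delta=1$, give $b_j\varphi(\xi_j)+a_j\varphi(\eta_j)=e_j(\gamma)$ with $\gamma\in S_1^{\oplus r}$. Let $R$ be the matrix with columns $\varphi^{-1}(\gamma_i)$, so that
$$
e_j(\gamma)=b_j\varphi(R\bx_j)+a_j\varphi(R\by_j).
$$
Subtracting $(R\bx_j,R\by_j)_j\in\cT$, we may assume that $b_j\varphi(\xi_j)=a_j\varphi(\eta_j)$ for each $j$. Extend $a_j,b_j$ to an $F$-basis of $S_1$. This basis generates $L$, so its squarefree monomials are independent over $F$. Comparing them shows that $\varphi(\xi_j)\in Fa_j+Fb_j$. Hence $\xi_j=f_j\bx_j+\pi_jg_j\by_j$ for some $f_j,g_j\in\kappa$. Then $\varphi(\eta_j)=g_j^2a_j+f_j^2b_j$, that is, $\eta_j=g_j\bx_j+f_j\by_j$. So the tuple lies in $\cT$.
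\end{proof}

\section{Specialization}
\label{sect:special}

\subsection{Proof of Proposition~\ref{prop:curve}}

The statement for $(n-1,r-1)$ implies that for $(n,r)$. Indeed, take $\pi_n=\lambda^0_n=\lambda^\infty_n=1$; adding a hyperbolic plane raises the Witt index by exactly one. We may therefore assume that $n-1>\binom r2$. Since $2\le n-r\le\binom r2$ forces $r\ge3$, we are in the range \eqref{eqn:range}.

Extend the $2$-adic valuation of $\bQ$ to $k$, using the Gauss valuation on a transcendence basis. The value group is $\bQ$, and the residue field $k_0$ is algebraically closed. Fix a compatible system of powers $2^\rho\in k$, for $\rho\in\bQ$. Let $(\bar\pi,\bar\lambda,\bar p)$ be the rigid solution over $\kappa$ from Proposition~\ref{prop:rigid}. As $\kappa$ is separably generated over $k_0$, there is a henselian valued extension $(K,v)$ of $k$ with value group $\bQ$ and residue field $\kappa$.

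We first lift the solution to $K$. Put $\lambda_j'=-\lambda_j\pi_j$, so that \eqref{eqn:iso} reads
$$
\sum_j(\lambda_j\bx_j\bx_j^{\mathsf T}+\lambda_j'\by_j\by_j^{\mathsf T})=0.
$$
At the rigid solution, the differentials of the diagonal equations involve only $d\lambda$ and $d\lambda'$. They are independent because the $\bx_j,\by_j$ span $\kappa^r$. The differentials of the off-diagonal equations have independent $(d\bx,d\by)$-parts, as in Lemma~\ref{lemm:generic}. Hensel's lemma gives vectors of units $\pi$ and $\lambda^0$, reducing to $\bar\pi$ and $\bar\lambda$, such that $B_{\lambda^0}$ has index at least $r$. Choose $\lambda^\infty$ as in Lemma~\ref{lemm:large}.

Suppose that $\lambda(t)$ takes the values $\lambda^0$ and $\lambda^\infty$ at $0$ and $\infty$, and that $B_{\lambda(t)}$ has index at least $r$. After clearing a common denominator, the $\lambda_j(t)$ are polynomials. Their lowest coefficients are proportional to $\lambda^0$, and their leading coefficients to $\lambda^\infty$.

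For $x\in K^\times$, let $\ac(x)\in\kappa^\times$ be the reduction of $2^{-v(x)}x$; this is multiplicative. For $\rho\in\bQ$, let $w_j$ be the least valuation of a coefficient of $\lambda_j(2^\rho s)$, and let $\mu_j^\rho\in\kappa[s]$ be the reduction of $2^{-w_j}\lambda_j(2^\rho s)$. The factors $2^{-w_j}$ are squares, and an isotropic subspace specializes, under the Gauss valuation of $K(s)$, to an isotropic subspace of the same dimension. So $B_{\mu^\rho}$ has index at least $r$ over $\kappa(s)$.

Let $\rho_1>\cdots>\rho_e$ be the values of $\rho$ for which some $\mu^\rho_j$ is not a monomial; they are given by the Newton polygons of the $\lambda_j$. On each complementary interval, $\mu^\rho$ is a fixed vector of monomials. Its coefficients are proportional to $\bar\lambda$ for $\rho\gg0$, and to $\ac(\lambda^\infty)$ for $\rho\ll0$. The lowest terms of $\mu^{\rho_i}$ are the monomials on the interval just above $\rho_i$, and its leading terms are those on the interval just below. Applying Proposition~\ref{prop:ends} at $\rho_1,\ldots,\rho_e$ in turn, we find that $\ac(\lambda^\infty)$ is equivalent to $\bar\lambda$.

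By specialization, $B_{\ac(\lambda^\infty)}$ has index at least $n-1>r$. By (R2), $B_{\bar\lambda}$ has index $r$. This contradiction proves Proposition~\ref{prop:curve}, and with it Theorem~\ref{thm:main}. \qed

\subsection{Even sign changes}

We turn to $\SO_{2n}$, $n\ge4$, and flags with $r<n$.

\begin{prop}\label{prop:even}
Assume that $n-r=1$ or $n-r\ge37$. The action of $W(\mathsf D_n)$ on $X/T$ is stably linearizable if and only if some $d_i$ is odd and $n>r(r+1)/2$.
\end{prop}

\begin{proof}
Sufficiency passes to subgroups, and Corollary~\ref{coro:lattice} already concerns $W(\mathsf D_n)$. It remains to show that, for $n-r\ge37$, the product $\pi_1\cdots\pi_n$ in Proposition~\ref{prop:curve} may be taken to be a square. After the reduction to \eqref{eqn:range} we have $\binom r2\ge37$, so $r\ge10$.

Put $h'=\prod_{j<n}a_jb_j$ and $h=h'a_nb_n$. We can choose the component of $\cC$ so that $S_4\cap h'S_4=0$. Indeed, in the monomial bases, the matrix of the map $(w,w')\mapsto w+h'w'$ from $S_4\oplus S_4$ to $L$ has entries that are polynomials in the $\nu_i^2,x_{ji}^2,y_{ji}^2$, for $j<n$. It has maximal rank when the pairs $(\bx_j,\by_j)$ are specialized to pairs of coordinate vectors forming five disjoint edges and a closed walk, since $h'$ then becomes a monomial $\nu_I$ with $|I|=10$, times a square. By Lemma~\ref{lemm:nonempty}, this open condition holds somewhere on $\cC$. It implies that
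$$
S_3\cap hS_3=0\quad\text{and}\quad S_2\cap hS_2=0.
$$
In particular, $h\notin F$, and $a_jb_j\notin F+Fh$. So no $\bar\pi_j$ is a square in $\kappa'=\kappa(\sqrt h)$.

We claim that if $\sum_jm_j(\epsilon_j+h\epsilon_j')=0$ with $\epsilon_j,\epsilon'_j\in S_2$, then $\sum_jm_j\epsilon_j=0$. By Lemma~\ref{lemm:generic}, $\epsilon_j+h\epsilon'_j=e_j(\gamma)$. By \eqref{eqn:e},
$$
\gamma_i\nu_l+\gamma_l\nu_i=w_{il}+hw'_{il},\qquad w_{il},w'_{il}\in S_2,
$$
and $\epsilon_j=\sum\omega_{j,il}w_{il}$. Since $S_3\cap hS_3=0$, the identities satisfied by the left sides yield
$$
\nu_rw_{il}+\nu_iw_{lr}+\nu_lw_{ir}=0,\qquad i<l<r.
$$
Hence $\epsilon_j=e_j(\gamma')$, with $\gamma'_i=w_{ir}/\nu_r$ for $i<r$ and $\gamma'_r=0$. The claim follows.

For tuples $\zeta,\zeta'$ over $\kappa$ we have $\Psi(\zeta+\sqrt h\,\zeta')=\Psi(\zeta)+h\Psi(\zeta')$. So the claim shows that (R3) persists over $\kappa'$. The same argument, applied to $\nu_1B_{\bar\lambda}(z,z)$, gives (R2), and (R1) is clear. Thus the solution remains rigid over $\kappa'$. This is the residue field of $K(\sqrt{\pi_1\cdots\pi_n})$, and the preceding proof applies to that field.
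\end{proof}

\begin{ques}
Suppose that $n\le r(r+1)/2$ and $2\le n-r\le36$. Can the action of $W(\mathsf D_n)$ on $Z_{n,r}$ be stably linearizable? The first case is $(n,r)=(5,3)$.
\end{ques}

\end{document}
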